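\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{fact}[claim]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\dist}{\delta_{\mathrm{HAM}}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Testing Hamiltonicity in Minor-Free Graphs\\ without Partition Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two results of Levi and Shoshan (RANDOM 2021) on minor-free graphs of unbounded degree.
\begin{enumerate}
\item Hamiltonicity has a tolerant tester that makes $\poly(1/\eps)$ queries.
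\item For edge weights in $[1,W]$, a connected spanning subgraph of weight at most $1+\eps$ times the optimum can be constructed locally in time $\poly(W/\eps)$.
\end{enumerate}
The original proofs rest on the partition oracle of Kumar, Seshadhri and Stolman. We construct no partition. It is enough to sample small sets with small boundary in a way that favors no vertex, and the evolving set process, run for a random number of steps, does so. We analyze this process from first principles. The only facts that we quote about minor-free graphs are the linear bound on the number of edges and the separator theorem.
\end{abstract}

\section{Introduction}

A graph that excludes a fixed minor falls apart into small pieces once a small fraction of its vertices is deleted. This makes many hard problems accessible to sublinear algorithms, and Hamiltonicity is a good example. Testing it takes linearly many queries in general bounded degree graphs~\cite{YI10,Gol20}. Yet Levi and Shoshan~\cite{LS21} showed that $\poly(1/\eps)$ queries suffice in minor-free graphs, with no bound on the degrees.

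Their proof is a reduction to a \emph{partition oracle}, a procedure that returns the piece containing a given vertex in one fixed partition. Nearly all of the difficulty lies in building such an oracle with polynomial complexity~\cite{KSS21}, because pieces found from different vertices have to fit together. We show that the pieces may be allowed to overlap, and that this difficulty then disappears.

\subsection{Our Results}

Throughout, the input graph has $n$ vertices and is promised to exclude a fixed graph $R$ as a minor. Hidden constants may depend on $R$, and $\eps\in(0,1]$. The following are Theorems~1 and~2 of~\cite{LS21}.

\subsubsection{Testing Hamiltonicity}

\begin{theorem}\label{thm:ham}
There is an algorithm that, given $n$, $\eps$ and query access to a minor-free graph $G$ of unbounded degree, accepts with probability at least $2/3$ if $G$ is $\eps/2$-close to Hamiltonian, and rejects with probability at least $2/3$ if $G$ is $\eps$-far from Hamiltonian. It makes $\poly(1/\eps)$ queries and runs in time $2^{\poly(1/\eps)}$.
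\end{theorem}

This is the main theorem. Its proof consists of Sections~\ref{sec:ham} and~\ref{sec:sampler}, and gives $\widetilde O(\eps^{-23})$ queries without any optimization.

\subsubsection{Spanning subgraphs of almost optimum weight}

\begin{theorem}\label{thm:mst}
For connected minor-free graphs of unbounded degree with edge weights in $[1,W]$, there is a local algorithm that, given $\eps$ and $W$, $(1+\eps)$-approximates the minimum weight spanning subgraph. Its query complexity and running time are $\poly(W/\eps)$.
\end{theorem}

This is a second application of the same tool (Section~\ref{sec:mst}), and is not needed for Theorem~\ref{thm:ham}.

\subsection{Related Work}

\paragraph{Partition oracles.}
These oracles are due to Hassidim, Kelner, Nguyen and Onak~\cite{HKNO09}. Levi and Ron~\cite{LR15} reduced their complexity from exponential to quasi-polynomial, and Kumar, Seshadhri and Stolman~\cite{KSS21} reduced it to polynomial. The last construction cuts clusters out of truncated diffusions in many phases and estimates a size threshold for each phase. It also needs a spectral theorem showing that new clusters meet the still unclustered vertices. Kumar, Lahiri and Seshadhri~\cite{KLS26} recently shortened the random seed of the same construction. For bounded degrees, \cite{LS21} also gives a weaker \emph{covering} oracle. It rests on the decomposition theorem of~\cite{KSS19}, which is proved with clipped norms and projected Markov chains. We use none of these results, and we know of no earlier proof of Theorem~\ref{thm:ham} that avoids them.

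\paragraph{Evolving sets.}
The process we use, and its coupling with a random walk, go back to Diaconis and Fill~\cite{DF90}. Morris and Peres~\cite{MP05} related its growth to conductance. Andersen and Peres~\cite{AP09} turned it into a local algorithm for finding one sparse cut, with a guarantee that depends on $\log n$. Claims~\ref{clm:uniform} and~\ref{clm:growth} are known properties of the process, which we reprove. Claim~\ref{clm:small} combines the containment argument of~\cite{AP09} with the observation of~\cite{KSS19} that separators trap short walks.

\paragraph{Fractional partitions and the two applications.}
The distribution that we sample is a \emph{fractional partition} in the sense of Lov\'asz~\cite{Lov20}, except that our sets need not be connected. From~\cite{LS21} we keep the passage to path covers, the removal of high degree vertices, and the use of the cycle rule. Sampling neighbors of high degree vertices, and analyzing this by orienting a contracted graph, comes from~\cite{LRR20,LS21}. Our contribution is to observe that evolving sets sample a good fractional partition in time independent of $n$, and that both theorems need nothing more.

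\subsection{Our algorithms}

Let $A$ contain the first vertex of each path in a minimum path cover. The distance to Hamiltonicity is $|A|-1$. We cannot find $A$, but for \emph{every} set $S$, the path cover number of $G[S]$ equals $|A\cap S|$ up to the number of edges leaving $S$. So we can estimate $|A|/n$ from any random small set $S$ with small boundary, provided that a uniform element of $S$ is uniform in the whole graph.

To get such a set, we let a set evolve around a random walk so that the walker is always uniform in the set. If the walk starts at a uniform vertex, then the walker is also uniform in the graph. A set with large boundary tends to grow by a noticeable factor. But the set cannot become large, since a short walk is unlikely to leave the small piece in which it starts. Hence the boundary is small most of the time.

\section{Preliminaries}\label{sec:prel}

Graphs are simple unless we say otherwise. An algorithm knows the vertex set $V=\{1,\dots,n\}$. It may ask for the degree of a vertex and for its $i$th neighbor, together with the weight of that edge if there is one. For $S\subseteq V$, we write $G[S]$ for the induced subgraph and $\partial S$ for the set of edges with exactly one endpoint in $S$.

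\subsection{Sampling from a fractional partition}

The following theorem takes the place of the partition oracle. It is proved in Section~\ref{sec:sampler}.

\begin{theorem}\label{thm:sampler}
Let $G$ be minor-free with degrees at most $d$, and let $\eta\in(0,1]$. There is a randomized algorithm, the \emph{sampler}, that given a vertex $v$ lists a set $S(v)\ni v$ in time $\poly(d/\eta)$. If $v$ is uniform in $V$ and $S=S(v)$, then
\begin{enumerate}
\item conditioned on $S$, the vertex $v$ is uniform in $S$;
\item $\E\big[\,|\partial S|/|S|\,\big]\le\eta$.
\end{enumerate}
\end{theorem}

\subsection{Graph minors}

\begin{fact}\label{fct:minor}
There is a constant $c=c(R)$ such that every $R$-minor-free graph $G$ on $n$ vertices
\begin{enumerate}
\item has at most $cn$ edges;
\item has, for every $k\ge1$, a set $Z$ of at most $cn/\sqrt k$ vertices such that all components of $G-Z$ have at most $k$ vertices.
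\end{enumerate}
\end{fact}

The first item is due to Mader~\cite{Mad67}. The second is the usual iterated form~\cite{LT80} of the separator theorem of Alon, Seymour and Thomas~\cite{AST90}. That theorem says that an $R$-minor-free graph on $m$ vertices has $O(\sqrt m)$ vertices whose deletion leaves components of size at most $2m/3$. Apply it as long as some component has size $m>k$, and charge $O(1/\sqrt m)$ to each vertex of that component. The charges to a fixed vertex grow geometrically, so they add up to $O(1/\sqrt k)$.

Given a threshold $d$, call a vertex \emph{heavy} if its degree exceeds $d$, and \emph{light} otherwise. The set $H$ of heavy vertices has size at most $2cn/d$. Let $G_d$ be the graph on $V$ obtained by deleting all edges incident to $H$. It is minor-free with degrees at most $d$, and any one of its adjacency lists can be found with $O(d)$ queries to $G$.

\subsection{Hamiltonian paths and path covers}

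As in~\cite{LS21}, a graph is \emph{Hamiltonian} if it has a Hamiltonian path, and $\dist(G)$ is the least number of edges that must be added to make $G$ Hamiltonian. The graph is \emph{$\eps$-close} to Hamiltonian if $\dist(G)\le\eps n$, and \emph{$\eps$-far} otherwise.

A \emph{path cover} is a family of vertex-disjoint paths, possibly single vertices, that covers $V$. Let $\pc(G)$ be the least number of paths in a path cover. Any $p$ disjoint paths can be joined into one with $p-1$ edges, and deleting $p-1$ edges from a Hamiltonian path leaves $p$ paths. Thus
\begin{equation}\label{eq:dist}
\dist(G)=\pc(G)-1 .
\end{equation}
A path cover has at most $2|H|$ edges incident to $H$, and deleting each of them adds one path. Thus
\begin{equation}\label{eq:heavy}
\pc(G)\le\pc(G_d)\le\pc(G)+4cn/d .
\end{equation}

\subsection{Local algorithms for spanning subgraphs}

A \emph{local algorithm}~\cite{RTVX11} answers queries of the form ``is the edge $e$ in $E'$?'', where the set $E'$ depends only on $G$ and on a random string shared by all queries. It \emph{$(1+\eps)$-approximates the minimum weight spanning subgraph} if $(V,E')$ is connected and, with high constant probability, $|E'|\le(1+\eps)n$ and $w(E')\le(1+\eps)\,w(\MST)$. Here $\MST$ is the edge set of the minimum spanning tree, with ties between weights broken by a fixed order on the edges. By the \emph{cycle rule}, an edge is outside the minimum spanning forest exactly when its endpoints are joined by a path of lighter edges. The path joining them in the forest is then such a path.

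\section{Algorithms for minor-free graphs with unbounded degrees}

\subsection{Testing Hamiltonicity}\label{sec:ham}

For Theorem~\ref{thm:ham} it suffices to prove the next claim. The tester applies it with $\eps/5$ in place of $\eps$, and accepts if the output is at most $3\eps n/4$.

\begin{claim}\label{clm:estimate}
With probability at least $2/3$, the output of Algorithm~\ref{alg:ham} is within $\eps n$ of $\dist(G)$. The algorithm makes $\poly(1/\eps)$ queries and runs in time $2^{\poly(1/\eps)}$.
\end{claim}

We first show that one fixed set accounts for the path cover numbers of all induced subgraphs.

\begin{claim}\label{clm:local}
Every graph $G$ has a set $A$ of $\pc(G)$ vertices such that, for all $S\subseteq V$,
\[
\big|\,\pc(G[S])-|A\cap S|\,\big|\le|\partial S| .
\]
\end{claim}

\begin{proof}
Orient the paths of a minimum path cover, and let $A$ be the set of their first vertices. Delete the edges of $\partial S$ from the paths. Each deletion creates one new first vertex, and what remains are path covers of $G[S]$ and $G[V\setminus S]$. Hence
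\[
\pc(G[S])\le|A\cap S|+|\partial S|
\qquad\text{and}\qquad
\pc(G[V\setminus S])\le|A\setminus S|+|\partial S| .
\]
Since $|A|=\pc(G)\le\pc(G[S])+\pc(G[V\setminus S])$, the second bound gives $|A\cap S|\le\pc(G[S])+|\partial S|$.
\end{proof}

\begin{algorithm}[ht]
\caption{Estimating the distance to Hamiltonicity}\label{alg:ham}
\textbf{Input:} $\eps$ and query access to a minor-free graph $G$.\\
\textbf{Output:} An estimate of $\dist(G)$.
\begin{enumerate}
\item If $n<4/\eps$, read $G$ and output $\dist(G)$. Otherwise set $d=\lceil16c/\eps\rceil$ and $\eta=\eps/4$.
\item Repeat $s=\lceil12/\eps^2\rceil$ times, independently: run the sampler on $G_d$ from a uniform\\ vertex to get a set $S$, and compute $X=\pc(G_d[S])/|S|$ by exhaustive search.
\item Output $n$ times the average of the $s$ values of $X$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Claim~\ref{clm:estimate}]
The sampled sets have size $\poly(1/\eps)$, which gives the complexity bounds. Assume $n\ge4/\eps$, and let $A$ be given by Claim~\ref{clm:local} for $G_d$. By the first item of Theorem~\ref{thm:sampler},
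\[
\E\big[\,|A\cap S|/|S|\,\big]=\Pr[v\in A]=\pc(G_d)/n .
\]
By Claim~\ref{clm:local} and the second item, $\E[X]$ is within $\eps/4$ of this number. Since $X\in[0,1]$, Chebyshev's inequality shows that the average is within $\eps/4$ of $\E[X]$, except with probability at most $4/(s\eps^2)\le1/3$. Finally, \eqref{eq:dist} and~\eqref{eq:heavy} give $|\pc(G_d)-\dist(G)|\le\eps n/4+1\le\eps n/2$.
\end{proof}

\subsection{A local algorithm for a spanning subgraph of almost optimum weight}\label{sec:mst}

We turn to Theorem~\ref{thm:mst}. Set $d=\lceil CW/\eps\rceil$ for a large constant $C=C(R)$. We may assume that $n\ge d$, since otherwise we can read all of $G$. In this subsection, $S(y)$ is the output of the sampler on $G_d$ with $\eta=d^{-6}$.

\begin{claim}\label{clm:cover}
Draw $S(y)$ for every $y\in V$. There is a set $B$ of light vertices, depending on these draws, with $\E|B|=O(n/d^2)$ and the following property. For every $y\notin B$, the component of $y$ in $G_d-B$ has at most $d^4$ vertices and is contained in $S(y)$.
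\end{claim}

\begin{proof}
Take $Z$ from Fact~\ref{fct:minor} for $G_d$ and $k=d^4$. Heavy vertices are isolated in $G_d$, so we may assume that $Z$ contains none. Let $B$ consist of $Z$ and of every $y\notin Z$ whose component in $G_d-Z$ is not contained in $S(y)$. This set has the required property.

A component that meets a set $S$ without lying inside it contains an edge of $\partial S$. So at most $k|\partial S|$ vertices of $S$ lie in such components. By Theorem~\ref{thm:sampler}, a uniform vertex is therefore in $B\setminus Z$ with probability at most $k\eta=d^{-2}$. Also $|Z|\le cn/d^2$.
\end{proof}

To \emph{explore} a light vertex $y$ means to draw $S(y)$, at most once per query, and to \emph{record} all edges of $G$ incident to its light vertices. Exploring a heavy vertex does nothing.

\begin{algorithm}[ht]
\caption{Local algorithm for a spanning subgraph of almost optimum weight}\label{alg:mst}
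\textbf{Input:} An edge $e$ of $G$.\\
\textbf{Output:} YES if $e\in E'$, and NO otherwise.
\begin{enumerate}
\item Explore both endpoints of $e$.
\item For each heavy vertex $a$ incident to an edge recorded in Step 1, explore $d^6$\\ neighbors of $a$, chosen uniformly and independently.
\item Return NO if the endpoints of $e$ are joined by a path of recorded edges that are\\ all lighter than $e$. Otherwise return YES.
\end{enumerate}
\end{algorithm}

\begin{claim}\label{clm:sparse}
$\E|E'|\le n+O(n/d)$.
\end{claim}

\begin{proof}
By linearity, only the acceptance probabilities of single edges matter. We may thus imagine that all sets $S(y)$ are drawn in advance. Fix them, and let $B$ be as in Claim~\ref{clm:cover}. Delete from $G$ the vertices of $B$ and the edges inside $H$. This removes at most $d|B|+c|H|$ edges, which is $O(n/d)$ in expectation. Call the components induced by the remaining light vertices \emph{parts}. A part is incident to at most $d^5$ edges, and exploring any of its vertices records all of them.

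Now merge $H$ into one vertex, and let $F$ be the minimum spanning forest of the resulting multigraph. As $|F|\le n$, it remains to count the accepted edges $e\notin F$ of this multigraph. Such an edge closes a cycle $Q_e$ with $F$, and is its heaviest edge. The light vertices of $Q_e$ lie in one part, and every edge of $Q_e$ has a light endpoint. So exploring any light vertex of $Q_e$ records all of $Q_e$, and on query $e$ this happens in Step~1. If $Q_e$ is also a cycle in $G$, the answer is NO. Otherwise $Q_e$ is a path in $G$ between distinct heavy vertices $a$ and $b$, and we call $\{a,b\}$ the \emph{type} of $e$.

Viewed in $G$, each tree of $F$ has at most one heavy vertex, and an edge of type $\{a,b\}$ joins the trees of $a$ and $b$. The types therefore form a minor of $G$ on the vertex set $H$. By repeatedly removing a vertex of degree at most $2c$, orient this minor so that all out-degrees are at most $2c$.

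Consider a type oriented from $a$ to $b$, with edges $e_1,e_2,\dots$ in increasing order of weight. Let $y_j$ be the neighbor of $a$ on $Q_{e_j}$. Since $e_j$ is incident to the part of $y_j$, there are at least $(i-1)/d^5$ distinct vertices among $y_1,\dots,y_{i-1}$. On query $e_i$, Step~2 samples neighbors of $a$. If it picks some $y_j$ with $j<i$, it records $Q_{e_j}$. Then $Q_{e_j}\cup(Q_{e_i}-e_i)$ connects the endpoints of $e_i$ by lighter edges, and the answer is NO. Hence
\[
\sum_i\Pr[e_i\in E']\le\sum_{i\ge1}\exp\Big(-\frac{(i-1)\,d}{\deg(a)}\Big)\le1+\frac{\deg(a)}{d}.
\]
The sum over all types is at most $2c\sum_{a\in H}(1+\deg(a)/d)=O(n/d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
Algorithm~\ref{alg:mst} takes time $\poly(d)$. By the cycle rule $E'\supseteq\MST$, so $(V,E')$ is connected. Claim~\ref{clm:sparse} then gives $\E|E'\setminus\MST|=O(n/d)$. For large $C$, Markov's inequality shows that $|E'\setminus\MST|\le\eps(n-1)/W$ with probability at least $0.99$. In that case $|E'|\le(1+\eps)n$, and the extra edges weigh at most $\eps(n-1)\le\eps\,w(\MST)$.
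\end{proof}

\section{The sampler for minor-free graphs with bounded degrees}\label{sec:sampler}

It remains to prove Theorem~\ref{thm:sampler}, so let $G$ be minor-free with degrees at most $d$. Let $M$ be its adjacency matrix with the diagonal entries changed to $M(x,x)=2d-\deg(x)\ge d$. This matrix is symmetric and its rows sum to $2d$. The \emph{lazy walk} moves from $x$ to $y$ with probability $M(x,y)/(2d)$. For a nonempty set $S$ and $1\le j\le2d$, put
\[
m_S(y)=\sum_{x\in S}M(x,y),\qquad
S^{(j)}=\{y: m_S(y)\ge j\},\qquad
\phi(S)=\frac{|\partial S|}{d|S|}\le1 .
\]
The sampler has one parameter, an integer $T>d$ that is chosen at the end.

\begin{algorithm}[ht]
\caption{The sampler}\label{alg:sampler}
\textbf{Input:} A vertex $v$.\\
\textbf{Output:} A set $S(v)$ that contains $v$.
\begin{enumerate}
\item Pick $t\in\{0,\dots,T-1\}$ uniformly. Take $t$ steps of the lazy walk from $v$, and\\ number its positions backwards, as $v=x_t,x_{t-1},\dots,x_0$.
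\item Set $S_0=\{x_0\}$. For $i=0,\dots,t-1$:
\begin{enumerate}
\item Pick a threshold $j\in\{1,\dots,m_{S_i}(x_{i+1})\}$ uniformly, and set $S_{i+1}=S_i^{(j)}$.
\item If $|S_{i+1}|>T^4$, stop and return $\{v\}$.
\end{enumerate}
\item Return $S_t$.
\end{enumerate}
\end{algorithm}

By induction $x_i\in S_i$, so the range of $j$ is never empty. The set $S_{i+1}$ is computed from the adjacency lists of the vertices of $S_i$, and $|S_{i+1}|\le(d+1)|S_i|$. Thus the sampler reads $O(T^5)$ adjacency lists and takes time $\poly(T)$.

Now let $v$ be uniform in $V$. Since $M$ is symmetric, $x_0,\dots,x_t$ is itself a lazy walk from a uniform vertex, and every $x_i$ is uniform in $V$. For the analysis we may therefore generate such a walk $x_0,\dots,x_T$, define $S_0,\dots,S_T$ by Step~2(a) without ever stopping, and choose $t$ independently, with $v=x_t$. Let $\tau$ be the first $i<T$ with $|S_i|>T^4$, or $\tau=T$ if there is none. The output is $S_t$ if $t<\tau$, and $\{x_t\}$ otherwise.

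\begin{claim}\label{clm:uniform}
Conditioned on $S_0,\dots,S_i$, the vertex $x_i$ is uniform in $S_i$, and the next threshold equals $j$ with probability $|S_i^{(j)}|/(2d|S_i|)$.
\end{claim}

\begin{proof}
The first assertion is trivial for $i=0$. Assume it for $i$, condition on $S_0,\dots,S_i$, and write $S=S_i$. These sets depend on the walk only through $x_0,\dots,x_i$, so $x_{i+1}=y$ with probability $m_S(y)/(2d|S|)$. Hence each pair $(y,j)$ with $1\le j\le m_S(y)$, that is, with $y\in S^{(j)}$, is chosen with the same probability $1/(2d|S|)$. This gives the law of $j$. It also shows that, given $j$, the vertex $x_{i+1}$ is uniform in $S^{(j)}=S_{i+1}$, which completes the induction.
\end{proof}

The next two claims say that a large boundary forces growth, and that there is little room to grow.

\begin{claim}\label{clm:growth}
$\E\big[\ln(|S_{i+1}|/|S_i|)\bigm| S_0,\dots,S_i\big]\ge\phi(S_i)^2/2$.
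\end{claim}

\begin{proof}
Write $S=S_i$, $\phi=\phi(S)$ and $g_j=|S^{(j)}|/|S|$. For $y\in S$ we have $m_S(y)\ge d$. For $y\notin S$, the number $m_S(y)\le d$ counts the edges from $y$ to $S$. So
\[
\sum_{j=1}^{d}|S^{(j)}|=\sum_y\min\{m_S(y),d\}=d|S|+|\partial S|,
\qquad
\sum_{j=1}^{2d}|S^{(j)}|=\sum_y m_S(y)=2d|S| .
\]
Thus $g_j$ has average $1+\phi$ over $j\le d$, and average $1-\phi$ over $j>d$. By Claim~\ref{clm:uniform} and the convexity of $g\ln g$ (with $0\ln0=0$), the expectation in the claim is
\[
\frac1{2d}\sum_{j=1}^{2d}g_j\ln g_j
\ \ge\ \frac{(1+\phi)\ln(1+\phi)+(1-\phi)\ln(1-\phi)}2
\ =\ \sum_{\ell\ge1}\frac{\phi^{2\ell}}{2\ell(2\ell-1)}
\ \ge\ \frac{\phi^2}2 .\qedhere
\]
\end{proof}

\begin{claim}\label{clm:small}
$\Pr[\tau<T]\le c/\sqrt T+1/T$.
\end{claim}

\begin{proof}
Take $Z$ from Fact~\ref{fct:minor} with $k=T^3$. Each $x_i$ is uniform in $V$, so the walk $x_0,\dots,x_{T-1}$ meets $Z$ with probability at most $T|Z|/n\le c/\sqrt T$. Otherwise it stays in the component $P$ of $x_0$ in $G-Z$. (Put $P=\emptyset$ if $x_0\in Z$.)

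For $i<T$, both $P$ and the event $\tau=i$ are determined by $S_0,\dots,S_i$. On this event $|S_i|>T^4$, while $|P|\le T^3$. So Claim~\ref{clm:uniform} gives $\Pr[\tau=i,\ x_i\in P]\le\Pr[\tau=i]/T$. Summing over $i$, the probability that $\tau<T$ and the walk avoids $Z$ is at most $1/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Condition on $t$ and $S_0,\dots,S_t$, which determine whether $t<\tau$. If $t<\tau$, then $v=x_t$ is uniform in the output $S=S_t$ by Claim~\ref{clm:uniform}. Otherwise $S=\{v\}$, and $v$ is trivially uniform in $S$. This proves the first item.

For the second, note that $|S_0|=1$ and $|S_\tau|\le(d+1)T^4\le T^5$. The event $i<\tau$ is determined by $S_0,\dots,S_i$, so Claim~\ref{clm:growth} gives
\[
5\ln T\ \ge\ \E\ln|S_\tau|
\ =\ \sum_{i=0}^{T-1}\E\Big[\one_{i<\tau}\ln\frac{|S_{i+1}|}{|S_i|}\Big]
\ \ge\ \frac T2\,\E\big[\one_{t<\tau}\,\phi(S_t)^2\big].
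\]
By the Cauchy--Schwarz inequality and Claim~\ref{clm:small},
\[
\E[\phi(S)]\ \le\ \E\big[\one_{t<\tau}\,\phi(S_t)\big]+\Pr[\tau<T]
\ \le\ \sqrt{\frac{10\ln T}{T}}+\frac c{\sqrt T}+\frac1T .
\]
For a suitable $T=O\big((d/\eta)^2\log(2d/\eta)\big)$ this is at most $\eta/d$, which is the second item.
\end{proof}

In Algorithm~\ref{alg:ham} we have $T=\widetilde O(\eps^{-4})$, so the tester makes $O(sdT^5)=\widetilde O(\eps^{-23})$ queries.

\end{document}
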